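# Finite convergence of the NPA hierarchy is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** No algorithm can tell whether the Navascués–Pironio–Acín hierarchy reaches the commuting operator value of a nonlocal game at a finite level. We show that this problem is $\Sigma^0_2$-complete, even when the questions and the winning condition are fixed, the answers are single bits, and the only input is a rational number that mixes two fixed question distributions. The problem remains undecidable when the exact value of the game is rational and is supplied with the input.

## 1 Introduction

The *NPA hierarchy* [13] is the standard method for bounding quantum violations of Bell inequalities. Given a two-player nonlocal game $G$, it produces semidefinite programs whose optima $\omega_1(G)\ge\omega_2(G)\ge\cdots$ converge to the commuting operator value $\omega(G)$. Often a low level is already exact. For XOR games, the first level suffices [16]. We say that the hierarchy *converges finitely* on $G$ if $\omega_k(G)=\omega(G)$ for some $k$.

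Finite convergence can fail. Building on work of Mehta, Slofstra and Zhao [12], Fanizza et al. [6] proved that there is a game on which no level is exact. Chaturvedi [4] and Pakhunov [14] showed that, even in the smallest Bell scenario, no single level works for all games. These results leave open whether the games with finite convergence can be recognized.

This paper proves that they cannot, and determines the exact complexity. Finite convergence is $\Sigma^0_2$-complete, so it cannot be decided even with an oracle for the halting problem. Hardness holds on one line segment of games, in which the referee checks either the parity of two answer bits or Alice's bit alone.

The proof writes the output of a computation into the binary digits of a game's value, in such a way that every finite truncation of this expansion is certified at some level. If only finitely many digits are nonzero, the hierarchy therefore converges finitely. Otherwise we arrange for the value to be transcendental. Every level has an algebraic optimum, so then no level is exact.

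**On earlier undecidability results.** Comparing $\omega(G)$ with a threshold is undecidable [6, 15], and so is approximating it [11]. Our result has a different cause. The values of our hard instances can be computed to any precision, and in a second family they are rational numbers known in advance. What cannot be decided is whether the hierarchy ever reaches them.

**Structure of the paper.** Section 2 fixes notation. Section 3 states the soundness and completeness properties of our games and derives undecidability from them. Section 4 replaces infinite systems of operator equations by finitely many linear relations. Section 5 constructs the games and proves the two properties. Section 6 discusses related work. Appendix A contains the deferred proofs.

## 2 Nonlocal Games and Presentations

A *symmetry* is a self-adjoint unitary. For a finite set $\mathcal X$, let $W(\mathcal X)=\langle \mathcal X\mid x^2=1\ (x\in\mathcal X)\rangle$. Group algebras carry the involution $w^*=w^{-1}$. The *size* of $f=\sum c_w w$ is
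$$|f|=\sum |c_w|\,(1+\operatorname{length} w).$$
Size is subadditive and submultiplicative.

A *game* has finite question sets $\mathcal X$ for Alice and $\mathcal Y$ for Bob, a rational distribution on $\mathcal X\times\mathcal Y$, and a winning condition. Our games have answers $\pm1$. A *strategy* is a unitary representation of $W(\mathcal X)\times W(\mathcal Y)$ together with a unit vector. Its winning probability is the expectation of a rational linear combination $\Phi_G$ of the elements $1,x,y,xy$. The supremum over all strategies is $\omega(G)$.

A *segment of games* $G(\lambda)$, for rational $\lambda\in[0,1]$, has fixed question sets, a fixed winning condition, and question distribution $(1-\lambda)\pi_0+\lambda\pi_1$.

**Definition 1.** A *$k$-state* is a real linear functional $\varphi$ on the span of the group elements of length at most $2k$ such that $\varphi(1)=1$, $\varphi(f^*)=\varphi(f)$, and $\varphi(f^*f)\ge0$ whenever $f$ has degree at most $k$. The number $\omega_k(G)$ is the maximum of $\varphi(\Phi_G)$ over all $k$-states.

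**Theorem 2.** *The numbers $\omega_k(G)$ decrease to $\omega(G)$. They are algebraic, and they can be effectively compared with each other and with rationals.*

The first claim is the convergence theorem of [13]. The second follows from Tarski's quantifier elimination, since the $k$-states form a compact semialgebraic set defined over $\mathbb Q$.

Given $\varphi$, we write $\|f\|=\varphi(f^*f)^{1/2}$. Once $k$ is large enough for the elements involved, this is a seminorm, and for group elements $w$ we have
$$\|wf\|=\|f\|,\qquad \|af\|\le|a|\,\|f\|,\qquad |\varphi(fg)|\le\|f^*\|\,\|g\|.$$

### 2.1 Presentations

A *tracial algebra* is a von Neumann algebra with a faithful normal tracial state. An *extension* is a unital trace-preserving inclusion into another tracial algebra.

A *presentation* consists of a finitely generated group $W$, either free or of the form $W(\mathcal X)$, and a finite set $R\subset\mathbb Q[W]$. A *solution* is a representation of $W$ by unitaries in a tracial algebra that sends $R$ to zero. The next definition adapts the $R$-decompositions of [12].

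**Definition 3.** The *area* of $f\in\mathbb R[W]$ is the infimum of $\sum_j|u_j||v_j|$ over all expressions $f=\sum_j u_jr_jv_j$ with $r_j\in R\cup R^*$. A family of elements, indexed by tuples of natural numbers, is *moderate* if its sizes are polynomially bounded in the index. It is *null* if its areas are.

For a fixed index set, the moderate families form a $*$-algebra $\mathbb A$, and the null families form a $*$-ideal $\mathbb I$. Any fixed algebraic deduction can therefore be carried out in $\mathbb A/\mathbb I$. Null families stay null if we substitute words for generators, add generators, or replace $R$ by a finite set whose $*$-ideal contains $R$. Each of these operations increases areas by at most a constant factor.

We also use an elementary fact. If $p$, $q$ and $p+q$ are idempotents in a $\mathbb Q$-algebra, then $pq=qp=0$. Indeed, $pq+qp=0$, and multiplying by $p$ on either side gives $pq=-pqp=qp$.

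## 3 Undecidability via Binary Expansions

**Definition 4.** A *digit function* is a map $c:\mathbb N^2\to\{0,1,2\}$ such that $c(n,t)$ is computable in time polynomial in $n+t$, and $c(n,t)=0$ for $t<2n+5$. We set
$$\varepsilon_n^T=\sum_{t<T}c(n,t)2^{-t-1},\qquad \varepsilon_n=\lim_{T\to\infty}\varepsilon_n^T\le 2^{-2n-4}.$$

Given a digit function, Section 5 constructs a segment of games $G(\lambda)$, a rational $\kappa>0$, and a computable sequence of rationals $a_n$. Write $G_n=G(2^{-n})$. The construction has two properties.

**Theorem 5 (Soundness).** *For every $n$, some strategy wins $G_n$ with probability $a_n-\kappa\varepsilon_n$.*

**Theorem 6 (Completeness).** *For all $n$ and $T$, there is a level $k$ with $\omega_k(G_n)\le a_n-\kappa\varepsilon_n^T$.*

Letting $T$ grow, we obtain
$$\omega(G_n)=a_n-\kappa\varepsilon_n. \tag{1}$$
Both main results now follow by choosing the digits.

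**Theorem 7 (Complexity).** *The set of games on which the NPA hierarchy converges finitely is $\Sigma^0_2$-complete. Moreover, there is a single segment of games for which*
$$\{\lambda\in\mathbb Q\cap[0,1]\ :\ \text{the hierarchy converges finitely on } G(\lambda)\}$$
*is $\Sigma^0_2$-complete under many-one reductions.*

*Proof.* By Theorem 2, finite convergence means that there is a $k$ with $\omega_{k'}=\omega_k$ for all $k'>k$, and this is a $\Sigma^0_2$ condition.

For hardness, let $U_{n,s}$ be the set of inputs at most $s$ on which the $n$th Turing machine halts within $s$ steps, and let $U_n=\bigcup_sU_{n,s}$. The set $\{n:U_n\text{ is finite}\}$ is the standard $\Sigma^0_2$-complete set. Put $c(n,t)=1$ if $t=s!\ge 2n+5$ for some $s$ with $U_{n,s}\ne U_{n,s-1}$. Put $c(n,t)=0$ otherwise.

If $U_n$ is finite, then $\varepsilon_n=\varepsilon_n^T$ for some $T$. Theorem 6 and (1) give an exact level.

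If $U_n$ is infinite, then $2\varepsilon_n$ is the sum of $2^{-s!}$ over an infinite set of $s$. This is a Liouville number, so $\omega(G_n)$ is transcendental by (1). It differs from every $\omega_k(G_n)$ by Theorem 2. Thus $n\mapsto2^{-n}$ is the required reduction. ∎

If the value is a given rational, finite convergence becomes a $\Sigma^0_1$ condition. The next theorem shows that this bound is also tight. Its proof places the certifiable bounds between the accepting and the rejecting computations, which are effectively inseparable. Kuznetsov [10] and Azevedo de Amorim, Zhang and Gaboardi [1] use this method for equations of Kleene algebra.

**Theorem 8 (Known values).** *There are a segment of games and computable sequences of rationals $\lambda_e,\vartheta_e$ such that $\omega(G(\lambda_e))=\vartheta_e$ for every $e$, and the hierarchy converges finitely on $G(\lambda_e)$ if and only if machine $e$ halts on empty input.*

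*Proof.* Run machine $n$ on empty input. Let $c(n,2n+5+h)$ be $1$ if the machine has not halted by step $h$, be $2$ if it accepts exactly at step $h$, and be $0$ otherwise. Then $\varepsilon_n=2^{-2n-5}$ if the machine accepts or runs forever, and $\varepsilon_n$ is smaller if it rejects.

Put $\theta_n=a_n-\kappa2^{-2n-5}$, and consider the recursively enumerable set
$$\mathcal C=\{n:\omega_k(G_n)\le\theta_n\text{ for some }k\}.$$
It contains every accepting machine by Theorem 6, and no rejecting machine by Theorem 5.

By the recursion theorem, we can compute from $e$ the index $n$ of a machine that runs machine $e$ and enumerates $\mathcal C$ in parallel. It accepts if $e$ halts first, and it rejects if its own index $n$ appears in $\mathcal C$ first.

This machine cannot reject, since $\mathcal C$ contains no rejecting machine. Hence $\omega(G_n)=\theta_n$. If $e$ halts, the machine halts and must accept, so $n\in\mathcal C$. If $n\in\mathcal C$, it again halts and must accept, so $e$ halts. Take $\lambda_e=2^{-n}$ and $\vartheta_e=\theta_n$. ∎

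The difficult property is completeness. The game will penalize a violation of size $\eta$ of certain relations by a multiple of $\eta^2$. We must show that such a violation gains the players only $O(\eta^2)$, although a general objective could change by order $\eta$. The constant must also be independent of $n$ and $T$.

## 4 Representing Infinite Systems

We will describe the intended strategies by infinitely many equations. This section reduces them to a form that a finite game can test. Both results are proved in Appendix A.

**Definition 9.** A *system* is a sequence $\rho_0,\rho_1,\dots$ of expressions in unitary variables $g_0,g_1,\dots$. Each $\rho_j$ is a sum of signed words, and the number of summands is bounded independently of $j$. We require that $\rho_j$ can be written out, with indices in unary, in time polynomial in $j$. A *solution* is a sequence of unitaries in a tracial algebra on which every $\rho_j$ vanishes.

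**Proposition 10.** *For every system there are a presentation $(W(\mathcal X),R)$ and words $\gamma_i\in W(\mathcal X)$ of length $O(i+1)$ such that:*

1. *the family $\rho_j(\gamma_0,\gamma_1,\dots)$ is null;*
2. *for every solution $(g_i)$ of the system in $N$, there is a solution $\pi$ of $R$ in an extension of $N$ with $\pi(\gamma_i)=g_i$ for all $i$.*

Call a relation *linear* if it is a rational linear combination of $1$ and the generators.

**Lemma 11.** *For every presentation $(W(\mathcal X),R)$ there is a presentation $(W(\mathcal X'),R')$, with $\mathcal X\subseteq\mathcal X'$ and only linear relations, whose ideal contains $R$. Every solution of $R$ in $N$ extends to a solution of $R'$ in $N\otimes M_4(\mathbb C)$.*

## 5 Proving Soundness and Completeness

Fix a digit function $c$. Let $c^1(m,t)$ be the indicator of "$t=2m$ or $c(m,t)\ge1$", and let $c^2(m,t)$ be the indicator of "$c(m,t)=2$". Both vanish for $t<m$, and
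$$\sum_t\bigl(c^1(m,t)+c^2(m,t)\bigr)2^{-t-1}=2^{-2m-1}+\varepsilon_m .$$

### 5.1 A System That Sums a Series

A *projection variable* is an expression $(1-g)/2$, where $g$ is a unitary variable subject to $g^2=1$.

**Definition 12.** Our system has unitary variables $v_0,v_1,w^\nu_t$ and projection variables $e,d_t,r_t,p^\nu_t$, for $t\in\mathbb N$ and $\nu\in\{0,1,2\}$. It also has projection variables $s^\nu_{t,m}$ for $0\le m\le t$ and $\nu\in\{1,2\}$. With $r_{-1}=1$ and $s^\nu_{t,-1}=0$, we impose
$$r_{t-1}=r_t+d_t,\qquad s^\nu_{t,m}=s^\nu_{t,m-1}+c^\nu(m,t)\,d_m. \tag{S0}$$
Put $b^0_t=r_t$, and $b^\nu_t=s^\nu_{t,t}$ for $\nu=1,2$. For $i\in\{0,1\}$, abbreviate
$$\sigma_i(y)=v_iyv_i^{-1},\qquad e_i=\sigma_i(e),\qquad K=\tfrac12(\sigma_0+\sigma_1),\qquad \Delta=K-\mathrm{id},$$
$$f^\nu_t=w^\nu_t+(w^\nu_t)^{-1},\qquad X^\nu_t=p^\nu_t+\Delta f^\nu_t .$$
For each $\nu$, which we omit from the notation, and all $t$ and $i$, we also impose
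$$e_0+e_1=1,\qquad ef_t=f_t, \tag{S1}$$
$$e_0p_{t+1}=p_{t+1}e_0,\qquad e_0b_t=b_te_0,\qquad \sigma_i(p_t)=e_ip_{t+1}+(1-e_i)b_t, \tag{S2}$$
$$\sigma_i(b_t)=b_t,\qquad \sigma_i(X_t)=X_t, \tag{S3}$$
$$f_t-p_t=\tfrac12f_{t+1}-b_t. \tag{S4}$$

After clearing denominators and numbering everything with a standard pairing function, this is a system in the sense of Definition 9. The projection $d_m$ says that the players have chosen the number $m$. The $b_t$ are binary digits, and $X_0$ is the number that they represent.

**Lemma 13.** *For every $n$, the system has a solution in which*
$$X^0_0=1-2^{-n},\qquad X^1_0+X^2_0=2^{-2n-1}+\varepsilon_n .$$

*Proof.* Write $[\,\cdot\,]$ for indicators. The scalars $d_t=[t=n]$, $r_t=[t<n]$ and $s^\nu_{t,m}=c^\nu(n,t)[n\le m]$ satisfy (S0). They give $b^\nu_t=c^\nu(n,t)$ for $\nu=1,2$. For each $\nu$, put $\beta_t=\sum_{j\ge0}b_{t+j}2^{-j-1}$, so that $2\beta_t=b_t+\beta_{t+1}$.

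Give $\Omega=\{0,1\}^{\mathbb Z}$ the uniform product measure. Define measure-preserving bijections $T_0,T_1$ by
$$(T_iz)_0=z_{-1}+i \bmod 2,\qquad (T_iz)_j=z_{j-1}\quad(j\ne0).$$
In the tracial algebra $L^\infty(\Omega)\rtimes F_2$, let $v_i$ implement $y\mapsto y\circ T_i$.

Let $\ell(z)=\min\{j\ge0:z_j=1\}$, which is finite almost everywhere, and set
$$e=[\ell\ge1],\qquad p_t=b_{t+\ell},\qquad f_t=2(\beta_{t+\ell}-\beta_t).$$
Since $f_t$ takes values in $[-2,2]$, it has the form $w_t+w_t^{-1}$ with $w_t$ unitary.

We have $\ell(T_iz)=\ell(z)+1$ if $z_{-1}=i$, and $\ell(T_iz)=0$ otherwise. Thus $e_i=[z_{-1}=i]$, and (S1) and (S2) hold. The recurrence for $\beta_t$ gives (S4). Finally, $Kf_t=\beta_{t+\ell+1}-\beta_t$, so
$$X_t=b_{t+\ell}+\beta_{t+\ell+1}-\beta_t-2\beta_{t+\ell}+2\beta_t=\beta_t .$$
This proves (S3) and the stated values. ∎

We now fix a presentation, in three steps.

*First*, apply Proposition 10. From now on, each unitary variable denotes its word $\gamma$, and each projection variable $(1-g)/2$ denotes the self-adjoint element
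$$\tfrac14(2-\gamma-\gamma^{-1})=\tfrac14(1-\gamma)^*(1-\gamma). \tag{2}$$
This agrees with $(1-\gamma)/2$ modulo $\mathbb I$. So (S0)–(S4) hold modulo $\mathbb I$, and $f_t$ and $X_t$ are exactly self-adjoint.

*Second*, add involutive generators that express each $X_0^\nu$ linearly. Add $x^\nu$ with the relation $(1-x^\nu)/2=p^\nu_0$. For each $\nu$ and $i$, write $v_i=x_1\cdots x_l$ in the generators. For each $j\le l$, put $F=x_{j+1}\cdots x_lf^\nu_0x_l\cdots x_{j+1}$, and add fresh generators $h,h'$ with relations
$$h'=x_jhx_j,\qquad x_jFx_j-F=2(h'-h). \tag{3}$$
Define
$$L^\nu=\tfrac12(1-x^\nu)+\sum_{i,j}(h'-h).$$
By telescoping, $L^\nu=X_0^\nu$ in every solution.

Solutions extend to these generators. Indeed, in any solution $Y=(F-x_jFx_j)/4$ is a self-adjoint contraction that anticommutes with $x_j$. Hence $h=Y+x_j\sqrt{1-Y^2}$ is a symmetry, and $x_jhx_j-h=-2Y$.

*Third*, apply Lemma 11. Call the resulting linear presentation $(W(\mathcal X),R)$. All areas below refer to it.

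### 5.2 Second-Order Estimates

Give Bob a generator $\hat x$ for each $x\in\mathcal X$, and extend the hat linearly, reversing the order of products. The *defect* $\eta\ge0$ of a $k$-state is defined by
$$\eta^2=\sum_{r\in R}\|r\|^2+\sum_{x\in\mathcal X}\|x-\hat x\|^2 .$$

For a quantity depending on an index $t$ and a $k$-state, the notation $O(\eta^j)$ has the following meaning. There is a polynomial $P$ such that, for each $t$, the quantity has absolute value at most $P(t)\eta^j$ in all $k$-states with $k$ sufficiently large. The required level may depend on $t$. The polynomial depends on neither the level nor the state.

**Lemma 14.** *Let $a$ and $f$ be moderate families, and let $w$ be a moderate family of group elements. Then:*

1. *$\|fa\|\le|a|\,\|f\|+O(\eta)$ and $\|fw\|=\|f\|+O(\eta)$;*
2. *if $f$ is null, then $\|f\|=O(\eta)$;*
3. *$\varphi(af-fa)=O(\eta)(\|f\|+\|f^*\|)$;*
4. *$\varphi(wfw^{-1}-f)=O(\eta)(\|f\|+\|f^*\|+\eta)$.*

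Call a family $f$ *flat* if $\varphi(f)=O(\eta^2)$, and write $f\approx g$ if $f-g$ is flat. By Cauchy–Schwarz and part 2, every element of the ideal $\mathbb I^2$ is flat. By parts 2 and 3, so is every commutator $af-fa$ with $f$ null. In particular, $\Delta f$ is flat when $f$ is null. A null family need not itself be flat.

A *lift* of a projection $p\in\mathbb A/\mathbb I$ is a self-adjoint preimage $P\in\mathbb A$ with $P^2-P\in\mathbb I^2$. The elements (2) are lifts, because for them $P^2-P=(\gamma-\gamma^{-1})^2/16$. Conjugating a lift by a moderate family of group elements gives another lift.

**Lemma 15.** *Every projection in $\mathbb A/\mathbb I$ has a lift, and any two of its lifts differ by a flat family. If $p$, $q$ and $p+q$ are projections with lifts $P$, $Q$ and $S$, then $S\approx P+Q$.*

Both lemmas are proved in Appendix A. Applying Lemma 15 to (S0) and adding the errors, we get
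$$r_t\approx1-\sum_{m\le t}d_m,\qquad b^\nu_t\approx\sum_{m\le t}c^\nu(m,t)\,d_m\quad(\nu=1,2). \tag{4}$$

### 5.3 Reading Off the Digits

We again omit $\nu$.

**Lemma 16.** *We have $L\approx X_0$ and $X_t\approx\frac12(b_t+X_{t+1})$.*

*Proof.* In (3), write $x=x_j$ and $Y=xFx-F-2(xhx-h)$. This element is null and satisfies $xYx=-Y$. Hence $2Y=(Yx)x-x(Yx)$ is flat. Lemma 15 gives $xhx\approx h'$ and $(1-x^\nu)/2\approx p_0$. Summing these relations proves $L\approx X_0$.

For the second claim, start from the identity
$$X_t=Kp_t+\Delta(f_t-p_t).$$
Since $\Delta$ takes null families to flat ones, (S4) gives
$$\Delta(f_t-p_t)\approx\tfrac12\Delta f_{t+1}-\Delta b_t.$$
By (S3), $\sigma_i(b_t)$ and $b_t$ lift the same projection, so $\Delta b_t\approx0$.

By (S1) and (S2), the image of $\sigma_i(p_t)$ in $\mathbb A/\mathbb I$ is the sum of the projections $e_ip_{t+1}$ and $e_{1-i}b_t$. Choose lifts of these four projections. Lemma 15 lets us split each $\sigma_i(p_t)$ into two of them and regroup, which gives $2Kp_t\approx p_{t+1}+b_t$. Altogether,
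$$X_t\approx\tfrac12(b_t+p_{t+1}+\Delta f_{t+1})=\tfrac12(b_t+X_{t+1}).\qquad ∎$$

To stop this recurrence after finitely many steps without any loss, we need the remaining tail to be nonnegative up to a second-order error.

**Lemma 17.** *We have $\varphi(X_t)\ge-O(\eta^2)$.*

*Proof.* Drop the index $t$. We will bound $\|f\|$ in terms of $\|p\|$.

By (S1), $\sigma_0(f)$ differs from $e_0\sigma_0(f)$ by a null family, and $\sigma_1(f)$ differs from $(1-e_0)\sigma_1(f)$ by a null family. By Lemma 14, both products have seminorm $\|f\|+O(\eta)$. Their inner product is $O(\eta^2)$, because $e_0(1-e_0)\in\mathbb I^2$. Therefore
$$\|Kf\|\le\tfrac1{\sqrt2}\|f\|+O(\eta). \tag{5}$$

Next, write
$$X\sigma_i(f)-Xf=\bigl(X-\sigma_i(X)\bigr)\sigma_i(f)+\bigl(\sigma_i(Xf)-Xf\bigr).$$
The value of $\varphi$ on each summand is $O(\eta)(\|f\|+\eta)$. For the first, use (S3) and Cauchy–Schwarz. For the second, use Lemma 14(4), noting that $\|Xf\|$ and $\|fX\|$ are at most $|X|\,\|f\|+O(\eta)$. Thus
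$$\|X\|^2=\varphi(Xp)+\varphi(X\,\Delta f)\le\|X\|\,\|p\|+O(\eta)(\|f\|+\eta).$$
Solving this quadratic inequality and using the inequality of arithmetic and geometric means, we find
$$\|X\|\le\|p\|+\tfrac1{10}\|f\|+O(\eta). \tag{6}$$

Since $f=p+Kf-X$, (5) and (6) imply $\|f\|\le11\|p\|+O(\eta)$. Also $\varphi(p)=\|p\|^2+O(\eta^2)$, because $p$ is a lift. Lemma 14(4) now yields
$$\varphi(X)=\varphi(p)+\varphi(\Delta f)\ge\|p\|^2-O(\eta)\|p\|-O(\eta^2).$$
Completing the square proves the claim. ∎

The next bound shows that the weight $2^{-n}$ makes $n$ the best number for the players to choose.

**Proposition 18.** *There is a positive integer $C$ with the following property. For all $n$ and all $T>2n+4$, every $k$-state with $k$ sufficiently large satisfies*
$$\varphi(L^1+L^2+2^{-n}L^0)\ \ge\ 2^{-n}-2^{-2n-1}+\varepsilon_n^T-C\eta^2 .$$

*Proof.* The constants $C_1,C_2,C_3$ below are independent of $n$, $T$ and $\varphi$. For fixed $n$ and $T$ we use only finitely many instances of the preceding estimates, so one level serves for all of them.

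Iterate Lemma 16 up to step $T$, and apply Lemma 17 to $2^{-T}X_T$. The error at step $t$ is polynomial in $t$ and carries the weight $2^{-t}$. These errors are summable, so
$$\varphi(L^\nu)\ge\sum_{t<T}2^{-t-1}\varphi(b^\nu_t)-C_1\eta^2 .$$

Put $\xi_m=\varphi(d_m)$. By (2), $\xi_m\ge0$ and $\varphi(r_m)\ge0$. Define
$$\mu_m=2^{-n-m}-\sum_{t<T}\bigl(c^1(m,t)+c^2(m,t)\bigr)2^{-t-1}.$$
Substituting (4), whose errors are again summable, gives
$$\varphi(L^1+L^2+2^{-n}L^0)\ge2^{-n}-E-C_2\eta^2,$$
where
$$E=\sum_{m<T}\mu_m\xi_m+2^{-n-T}\Bigl(1-\sum_{m<T}\xi_m\Bigr).$$

For $m\le n+2$ we have $2m<T$, and hence
$$\mu_m=2^{-2n-1}-\tfrac12(2^{-m}-2^{-n})^2-\varepsilon_m^T .$$
If $m\ne n$, then $\frac12(2^{-m}-2^{-n})^2\ge2^{-2n-3}\ge\varepsilon_n^T$. So $\mu_m\le\mu_n$ for all $m\le n+2$. We also have $2^{-2n-2}\le\mu_n\le2^{-2n-1}$. For $m\ge n+3$ we use only $\mu_m\le2^{-n-m}$.

Let $\zeta=1-\sum_{m\le n+2}\xi_m$. By (4) and nonnegativity, there is a fixed polynomial $P$ with nonnegative coefficients such that
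$$\zeta\ge-P(n+2)\eta^2,\qquad \xi_m\le\zeta+P(m)\eta^2\quad(n+3\le m<T).$$
Moreover, $1-\sum_{m<T}\xi_m\le\zeta$. Since
$$\sum_{m=n+3}^{T-1}2^{-n-m}+2^{-n-T}=2^{-2n-2},$$
we conclude that
$$\begin{aligned}
E&\le\mu_n(1-\zeta)+2^{-2n-2}\zeta+\sum_{m\ge0}2^{-m}P(m)\eta^2\\
&\le\mu_n+\Bigl(2^{-2n-2}P(n+2)+\sum_{m\ge0}2^{-m}P(m)\Bigr)\eta^2\\
&\le\mu_n+C_3\eta^2 .
\end{aligned}$$
As $\mu_n=2^{-2n-1}-\varepsilon_n^T$, any positive integer $C\ge C_2+C_3$ will do. ∎

### 5.4 Assembling the Games

It remains to bound the defect by a quantity that a referee can measure. Write each $r\in R$ as $\alpha_r+r'$, where $\alpha_r$ is its constant term. For an integer $M$, put
$$\Pi=2\sum_{r\in R}\bigl(\alpha_r^2+2\alpha_r r'+r'\,\widehat{r'}\bigr)+M\sum_{x\in\mathcal X}(x-\hat x)^2 .$$
This is a linear combination of $1$, Alice's generators $x$, and products $x\hat y$.

The summand for $r$ equals $r\hat r+\alpha_r(r-\hat r)$. Expanding $\|r-\hat r\|^2$ gives
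$$2\varphi(r\hat r)\ge\|r\|^2-\|r-\hat r\|^2.$$
The identity $x-\hat x=\frac12(x-\hat x)x(x-\hat x)$ gives $|\varphi(x-\hat x)|\le\frac12\|x-\hat x\|^2$. Each $r-\hat r$ is a linear combination of the elements $x-\hat x$. We can therefore fix $M$ so large that, at all sufficiently high levels,
$$\varphi(\Pi)\ge\eta^2. \tag{7}$$

Define
$$B(\lambda)=C\Pi+L^1+L^2+\lambda L^0,$$
and let $\alpha(\lambda)$ be its constant term. Give Bob two more questions, $+$ and $-$, and fix a small rational $\kappa>0$. For $\lambda\in\{0,1\}$, the referee acts as follows.

- For each term $\mu\,x\hat y$ of $B(\lambda)$, it asks $(x,\hat y)$ with probability $2\kappa|\mu|$. The players win if the product of their answers is $-\operatorname{sgn}\mu$.
- For each term $\mu x$, it asks $(x,-\operatorname{sgn}\mu)$ with probability $2\kappa|\mu|$. On any question pair $(x,\pm)$, the players win if Alice answers $\pm1$.
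- It splits the remaining probability equally between $(x_0,+)$ and $(x_0,-)$, for a fixed $x_0\in\mathcal X$.

The coefficients of the terms $x\hat y$ do not depend on $\lambda$, so the two games have the same winning condition. They are the endpoints of a segment with
$$\Phi_{G(\lambda)}=\tfrac12+\kappa\alpha(\lambda)-\kappa B(\lambda).$$
Finally, set
$$a_n=\tfrac12+\kappa\alpha(2^{-n})-\kappa\bigl(2^{-n}-2^{-2n-1}\bigr).$$

*Proof of Theorem 5.* Extend the solution of Lemma 13 to a solution $\pi$ of $R$ in a tracial algebra $N$. On $L^2(N)$, let $x$ and $\hat x$ act by left and right multiplication by $\pi(x)$. Let Bob's two extra generators act trivially, and use the unit vector $1$.

This vector is annihilated by every $r\in R$ and every $x-\hat x$, so $\Pi$ has expectation zero. Hence $B(2^{-n})$ has expectation
$$2^{-2n-1}+\varepsilon_n+2^{-n}(1-2^{-n})=2^{-n}-2^{-2n-1}+\varepsilon_n.$$
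The winning probability is therefore $a_n-\kappa\varepsilon_n$. ∎

*Proof of Theorem 6.* Since $\varepsilon_n^T$ is nondecreasing in $T$, we may assume $T>2n+4$. Restrict a $k$-state of the game to the generators $x$ and $\hat x$. For large $k$, Proposition 18 and (7) give
$$\varphi(B(2^{-n}))\ge2^{-n}-2^{-2n-1}+\varepsilon_n^T.$$
Thus $\varphi(\Phi_{G_n})\le a_n-\kappa\varepsilon_n^T$ for every such $k$-state. ∎

## 6 Conclusion and Related Work

The closest earlier result is that of Fanizza et al. [6]. They prove that deciding $\omega(G)>1/2$ is $\Sigma^0_1$-hard, and deduce that finite convergence fails for some game. Lin's theorem $\mathsf{MIP}^{co}=\mathsf{coRE}$ [11] implies that it is undecidable whether some level certifies a given bound with room to spare. Theorems 7 and 8 concern the exact bound. They determine its complexity both with and without knowledge of the value, each in a fixed scenario. For the commutative Lasserre hierarchy, Vargas [17] showed that finite convergence cannot be decided in polynomial time unless $\mathsf P=\mathsf{NP}$.

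Several techniques come from Mehta, Slofstra and Zhao [12]: measuring the size of derivations, controlling it with polynomial Dehn functions, and absorbing polynomial errors in geometric weights. Lemma 14 is a version, for $k$-states, of their estimates for approximately synchronous states. Their reduction concerns the sign of an operator. The main addition here is the system of Definition 12 with Lemmas 15–17, which makes a prescribed real number stable to second order.

Embeddings of presentations into games were developed by Slofstra [15] and, quantitatively, in [6]. Fu, Miller and Slofstra [8] obtained undecidability in a fixed scenario for membership in the sets of quantum correlations. Our games are essentially the *tilted XOR games* of Cleve, Culf and Taller [5], who proved that approximating their quantum value is undecidable.

Theorem 7 does not depend on the exact definition of the levels. Its hardness proof applies to any hierarchy of upper bounds on $\omega$ whose values are algebraic and which eventually matches or improves each NPA level. On the other hand, our scenario is very large, and we have not computed its size. We do not know the smallest scenario in which finite convergence is undecidable. We also do not know whether the problem remains undecidable for games with an optimal finite-dimensional strategy.

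## A Detailed Proofs

We use three results from the literature.

- **Embedding [3].** A finitely generated group with word problem in $\mathsf{NP}$ embeds in a finitely presented group with polynomially bounded Dehn function.
- **HNN extensions** (due to Ueda; see [7, Section 3]). Let $Q$ be a von Neumann subalgebra of a tracial algebra $N$, and let $\theta:Q\to N$ be a trace-preserving embedding. Some extension of $N$ contains a unitary $z$ with $zyz^*=\theta(y)$ for all $y\in Q$.
- **Products of symmetries [2, Theorem 3.9].** Every unitary in a type II$_1$ von Neumann algebra is a product of six symmetries.

**Lemma 19.** *Let $\Lambda\le\Gamma$ be countable groups, and let $\psi$ be a unitary representation of $\Lambda$ in a tracial algebra $N$. Some extension of $N$ contains a representation $g\mapsto U_g$ of $\Gamma$ that commutes with $N$, and a unitary $z$ with $zU_gz^*=\psi(g)U_g$ for all $g\in\Lambda$.*

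*Proof.* Let $U$ be the regular representation in the second factor of $N\mathbin{\bar\otimes}L(\Gamma)$. The representations $g\mapsto U_g$ and $g\mapsto\psi(g)U_g$ of $\Lambda$ both have trace $[g=1]$. So $U_g\mapsto\psi(g)U_g$ extends to a trace-preserving embedding of $L(\Lambda)$. Take the HNN extension. ∎

### Proof of Proposition 10

We first build a presentation over a free group. By repeating summands, we may assume that every $\rho_j$ has exactly $q$ of them, where $q>1$ is a perfect square.

*Step 1: three generators.* Take generators $a,b,s$, and put
$$u_i=a^iba^{-i},\qquad \gamma_i=su_is^{-1}u_i^{-1}.$$
Then $\rho_j(\gamma)=w_1+\dots+w_q$ for signed words $w_k$ in $a,b,s$, computable in time polynomial in $j$.

*Step 2: from sums to words.* Add a generator for each signed permutation matrix of size $q+1$. Impose their multiplication table and a basis of their linear dependencies, and make them commute with $a,b,s$. These matrices span $M_{q+1}(\mathbb Q)$, so every rational matrix is represented by a fixed linear combination of the new generators. Let $E_k$ be the $k$th diagonal matrix unit.

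Add a finite set $\mathcal M$ of further generators, each defined by one relation:

- $D_k(\xi)=E_k\xi+1-E_k$, for $k\le q$ and $\xi\in\{a,b,s,-1\}$;
- $H$, the rational reflection that exchanges the first basis vector with $q^{-1/2}(1,\dots,1,0)$;
- $S$, the transposition of coordinates $1$ and $q+1$.

Extend $D_k$ multiplicatively to signed words. The error $\delta(w)=D_k(w)-(E_kw+1-E_k)$ satisfies
$$\delta(\xi w)=D_k(\xi)\,\delta(w)+\bigl(D_k(\xi)E_k-E_k\xi\bigr)w+\bigl(D_k(\xi)-1\bigr)(1-E_k).$$
For each letter $\xi$, the elements $D_k(\xi)E_k-E_k\xi$ and $(D_k(\xi)-1)(1-E_k)$ are fixed members of the ideal. Hence $\delta(w)$ has area polynomial in the length of $w$. Moving one letter at a time gives the same kind of bound for the commutator of $w$ with a fixed matrix.

Define words over $\mathcal M$ by
$$V_j=HD_1(w_1)\cdots D_q(w_q)H,\qquad Z_j=V_jD_1(-1)V_j^{-1},\qquad \Omega_j=Z_jSZ_j^{-1}S^{-1}.$$
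We claim that $\rho_j(\gamma)$ is null as soon as $\Omega_j-1$ is.

Work in $\mathbb A/\mathbb I$, and put $Q=VE_1V^{-1}$. We have
$$Z=1-2Q,\qquad E_{q+1}Q=0,\qquad E_1VE_1=q^{-1}E_1\rho(\gamma).$$
If $\Omega=1$, then $Q$ commutes with $S$, so
$$E_1Q=SE_{q+1}SQ=SE_{q+1}QS=0.$$
Hence $E_1VE_1=0$, that is, $E_1\rho(\gamma)=0$. Conjugating by permutation matrices and summing gives $\rho(\gamma)=0$, as claimed.

Conversely, consider a solution of the relations imposed so far in which $\rho_j(\gamma)=0$. The first and last rows and columns of the projection $Q$ then vanish. So $Q$ commutes with $S$, and $\Omega_j=1$.

*Step 3: finitely many relations.* This step is a tracial form of Higman's rope trick [9]. Let $F$ be the free group on $\mathcal M\cup\{d\}$, and let $A\le F$ be generated by the elements $h_j=d^j\Omega_jd^{-j}$.

Membership in $A$ is decidable in polynomial time. The normal closure of $\mathcal M$ is the free product of the groups $d^jF(\mathcal M)d^{-j}$ for $j\in\mathbb Z$. An element of it lies in $A$ exactly when each syllable of its normal form has index $j\ge0$ and is a power of $h_j$. The indices and exponents involved are bounded by the length of the input.

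It follows that the double $\Lambda=F*_AF$ has a polynomial-time word problem: repeatedly move a syllable that lies in $A$ to the other factor, merge it with its neighbours, and apply the normal form theorem. Embed $\Lambda$ in a finitely presented group $\Gamma$ with polynomial Dehn function. Let $\iota,\iota':F\to\Gamma$ be the two inclusions, represented by fixed words on the generators of $F$.

Add the generators and relators of $\Gamma$ to our presentation, and make these generators commute with $\mathcal M$. Add a generator $z$ that commutes with $\iota(d)$ and with the generators of $\iota'(F)$, and impose
$$z\iota(m)z^{-1}=m\,\iota(m)\qquad(m\in\mathcal M).$$
Modulo null families, we then have
$$\Omega_j\iota(h_j)=z\iota(h_j)z^{-1}=z\iota'(h_j)z^{-1}=\iota'(h_j)=\iota(h_j).$$
The first and third equalities take polynomially many letter-by-letter moves. The other two use the Dehn function of $\Gamma$. A van Kampen diagram with polynomial area and perimeter expresses its boundary word as a product of polynomially many conjugates of relators, with conjugators of polynomial length. Telescoping this product gives polynomial area in the sense of Definition 3.

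Thus $\Omega_j-1$ is null, and property 1 follows from Step 2.

*Step 4: extending solutions.* Let $(g_i)$ be a solution of the system. The $u_i$ freely generate a subgroup of $F(a,b)$. Applying Lemma 19 to the representation $u_i\mapsto g_i$ gives unitaries $a,b,s$ with $\gamma_i=g_i$.

Tensor with $M_{q+1}(\mathbb C)$ to interpret the generators of Step 2. Every $\Omega_j$ then equals $1$. Hence the representation of $F$ that interprets $\mathcal M$ in this way and sends $d$ to $1$ is trivial on $A$. Together with the trivial representation of the second factor, it defines a representation of $\Lambda$. A second application of Lemma 19 interprets $\Gamma$ and $z$.

*Step 5: involutions.* Replace each generator by a product of six fresh involutions. Null families stay null. Tensoring a solution with the hyperfinite II$_1$ factor places it in a type II$_1$ algebra, where each generator is a product of six symmetries. This gives property 2 for the final presentation. ∎

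### Proof of Lemma 11

We give four constructions. Each adds involutive generators and linear relations, and each is compatible with extending solutions.

*(a) Commuting products.* Write $P(x)=(1-x)/2$. To enforce $xy=yx=z$, add generators $u_1,u_2,u_3$ with
$$P(x)=P(u_1)+P(u_3),\qquad P(y)=P(u_2)+P(u_3),\qquad P(z)=P(u_1)+P(u_2).$$
By the fact at the end of Section 2, the $P(u_i)$ are pairwise orthogonal, which implies $xy=yx=z$. Commuting symmetries satisfy these relations with $P(u_3)=P(x)P(y)$. We can thus enforce commutation, and we can treat the product of two commuting generators as a generator.

*(b) A qubit.* Add generators $J,Z,Y$ with $3J+4Z=5Y$, and use (a) to make $J$ and $Z$ commute with all earlier generators. Squaring the relation gives $JZ=-ZJ$. Solutions extend by tensoring with $M_2(\mathbb C)$ and using Pauli matrices.

*(c) Conjugation.* Let $J,Z$ be a qubit that commutes with $x,y,z$. To enforce $z=xyx$, impose
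$$yZ+zZ=u+u',\qquad yZ-zZ=v+v',$$
where $u,u'$ are new generators commuting with $x$, and $v,v'$ are new generators commuting with $xJ$. These relations imply that $x$ commutes with $y+z$ and anticommutes with $y-z$. Hence $xyx=z$.

Conversely, suppose that $xyx=z$ in a solution. The symmetries $hZ\pm\sqrt{1-h^2}\,J$ serve as $u,u'$ for $h=(y+z)/2$, and as $v,v'$ for $h=(y-z)/2$.

*(d) Arbitrary relations.* Add a first qubit $J,Z$, and let $E=(1+Z)/2$. For each original generator $x$, add a generator
$$\tilde x=\tfrac12(x+xZ+1-Z)=Ex+1-E,$$
and extend the tilde multiplicatively to words. For each word $w$ occurring in $R$, use a second qubit and repeated applications of (c) to obtain a generator
$$D(w)=\tilde wJ\tilde w^{-1}=wEJ+w^{-1}(1-E)J.$$
The intermediate conjugates are named before the second qubit is added, so one such qubit serves for all applications of (c).

Replace each relation $r=\sum c_ww$ of $R$ by the linear relation $\sum c_wD(w)=0$. Its left side equals $rEJ+r^*(1-E)J$, which vanishes in every solution of $R$. Conversely, the new relation implies $rE=0$, and conjugating by $J$ gives $r(1-E)=0$. So $r$ lies in the new ideal. Two qubits were used, so solutions extend to $N\otimes M_4(\mathbb C)$. ∎

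### Proof of Lemma 14

For a word $w$ and a generator $x$,
$$wx-\widehat{wx}=w(x-\hat x)+\hat x(w-\hat w).$$
Induction on length and linearity give $\|a-\hat a\|\le|a|\,\eta$. Since $\hat a$ commutes with $f$, we have $fa=\hat af+f(a-\hat a)$. This proves part 1.

The same identity gives $\|urv\|\le|u||v|(1+|r|)\eta$ for $r\in R$. Linear relations are self-adjoint, so summing over a decomposition of $f$ proves part 2.

For part 3, apply Cauchy–Schwarz to both terms of
$$af-fa=(a-\hat a)f-f(a-\hat a),$$
using $(\hat a)^*=\widehat{a^*}$. Part 4 follows by applying part 3 to $w$ and $fw^{-1}$, and then using part 1. ∎

### Proof of Lemma 15

Write $\equiv$ for congruence modulo $\mathbb I^2$.

Let $a$ be any self-adjoint preimage of $p$, and put $\delta=a^2-a\in\mathbb I$. Then $P=3a^2-2a^3$ is a lift, because $P^2-P=\delta^2(4\delta-3)$.

Suppose that $P$ and $P+Y$ are lifts of $p$. Then $Y\in\mathbb I$ and $Y\equiv PY+YP$. Multiplying by $P$ gives $PYP\equiv0$. Hence
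$$Y\equiv P(PY-YP)-(PY-YP)P.$$
The right side is a commutator with a null family, so $Y$ is flat.

Finally, suppose that $p+q$ is a projection. Then $pq=0$, so $U=PQ$ is null. We have
$$PU\equiv U\equiv UQ,\qquad QU\equiv U^*U\equiv0,\qquad UP\equiv UU^*\equiv0.$$
It follows that
$$(P+Q-U-U^*)^2\equiv P+Q-U-U^*,$$
so $P+Q-U-U^*$ is a lift of $p+q$. Also, $U\equiv PU-UP$ is flat, and so is $U^*$. By the previous paragraph, $S\approx P+Q$. ∎
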